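\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ca}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Categories of type $G_2$ via closed webs]{A short classification of ribbon categories of type $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martirosyan and Wenzl showed that a ribbon category with the fusion rules of $G_2$, generic or truncated, comes from the quantum group. We give a short proof which treats the symmetric, generic and root of unity cases together and uses no representation theory of braid groups. We also correct their list of monoidal equivalences: there is one more when $q^2$ has order $16$.
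\end{abstract}
\maketitle

To what extent do the fusion rules of a simple Lie algebra determine a tensor category? The answer for type $A$ is in \cite{FK} and \cite{KW}, and the answer for braided categories of orthogonal and symplectic type is in \cite{TW}. Martirosyan and Wenzl \cite{MW} settled the case of ribbon categories with the fusion rules of $G_2$ or of one of its truncations $G_{2,k}$. The purpose of this paper is a simpler proof of their theorem. Definitions are given in Section \ref{sec:prelim}. We write $t=q^2$ throughout.

\medskip
\noindent{\bf Main theorem} (see Theorems \ref{thm:main} and \ref{thm:equiv} and Section \ref{sec:small})

(a) A ribbon category of type $G_2$ is ribbon equivalent to $\Ca(t)=\Rep U_q\mathfrak g_2$, where $t=1$ or $t$ is not a root of unity.

(b) Let $k\geq1$, $k\neq3,6$. A ribbon category of type $G_{2,k}$ is ribbon equivalent to the semisimple quotient $\Ca(t)$ of the category of tilting modules of $U_q\mathfrak g_2$, where $t$ has order $k+12$.

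(c) Up to monoidal equivalence, type $G_{2,3}$ consists of the two Fibonacci categories, and type $G_{2,6}$ of the three $SO(3)_7$ categories indexed by pairs $\{\xi,\xi^{-1}\}$ of primitive ninth roots of unity.

(d) Two categories $\Ca(t)$ and $\Ca(t')$ from (a) and (b) are monoidally equivalent if and only if
\[
t'=t^{\pm1},\qquad\text{or}\quad k=9,\ \ t'\in\{t^{\pm4},t^{\pm5}\},\qquad\text{or}\quad k=4,\ \ t'=-t^{\pm1}.
\]

This is the main theorem of \cite{MW}, except that the last alternative in (d) is absent there. Part (d) as stated in \cite{MW} is therefore false for $k=4$. Lemma \ref{lem:16} gives the counterexample.

Our first step is a calculation with the morphism $V\to V\otimes V$, where $V$ corresponds to the $7$-dimensional representation. The object $A$ corresponding to the adjoint representation does not occur in $A\otimes V$. We show that this forces the braiding to be a combination of four planar trivalent graphs, or webs. Moving a strand across a vertex then determines the coefficients, and with them the value of every closed web, in terms of one number $t$.

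The second step shows that webs span all morphisms. We prove this only for the quantum group, by restricting to the highest graded piece of $V^{\otimes n}$, where it becomes Schur--Weyl duality for $\mathfrak{sl}_2$. A dimension count carries the result over to any category with the same fusion rules and the same closed web values.

The web relations, and their use to evaluate closed graphs, are due to Kuperberg \cite{Ku1,Ku2}. Morrison, Peters and Snyder \cite{MPS} classified braided categories with $\dim\End(V^{\otimes2})\leq4$ which are assumed to be generated by a trivalent vertex, and they raised the possibility of classifying categories of type $G_2$ in this way. The arguments for Lemmas \ref{lem:isotopy} and \ref{lem:closed} are essentially theirs. The splitting of $V^{\otimes n}$ into an old and a new part comes from \cite{We}, and the Temperley--Lieb action on the new part is used in \cite{MW}. Further comparisons are made in Section \ref{sec:discussion}.

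Section \ref{sec:prelim} fixes notation and lists the standard results we use. Section \ref{sec:braiding} finds the braiding and evaluates closed webs. Section \ref{sec:order} determines the order of $t$. Section \ref{sec:span} proves the spanning theorem, and Section \ref{sec:class} completes the classification.

\section{Fusion rules and quantum groups}\label{sec:prelim}

\subsection{Weights}
Let $\ve_1,\ve_2$ be short roots of $G_2$ with $(\ve_i,\ve_i)=2$ and $(\ve_1,\ve_2)=1$. They form a basis of the weight lattice $P$. We write $\la=[\la_1,\la_2]$ for $\la_1\ve_1+\la_2\ve_2$, and put $|\la|=\la_1+\la_2$. The positive short roots are $\alpha_1=[1,-1]$, $[0,1]$ and $\La_1=[1,0]$. The positive long roots are $\alpha_2=[-1,2]$, $[2,-1]$ and $\La_2=[1,1]$. Their inner products with $\rho=[2,1]$ are $1,4,5$ and $3,6,9$. A weight is dominant if $\la_1\geq\la_2\geq0$.

Let $R=\Z[P]^W$ be the character ring. Weyl's formula defines $\chi_\la\in R$ for every $\la\in P$, and $\chi_{\La_1},\chi_{\La_2}$ generate $R$. We have
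\begin{equation}\label{eq:brauer}
f\chi_\la=\sum_\omega m_\omega\chi_{\la+\omega}\qquad\text{for } f=\sum_\omega m_\omega e^\omega\in R.
\end{equation}
The homomorphism $e^\omega\mapsto t^{(\omega,\rho)}$ sends $\chi_\la$ to the Laurent polynomial
\begin{equation}\label{eq:weyl}
D_\la(t)=\prod_{\alpha>0}\frac{[(\la+\rho,\alpha)]}{[(\rho,\alpha)]},\qquad [n]=\frac{q^n-q^{-n}}{q-q^{-1}}.
\end{equation}

\subsection{Fusion rules}
Put $\ell=k+12$. A \emph{label} is a dominant weight $\la$ such that
\begin{align*}
(\la+\rho,\La_1)&=2\la_1+\la_2+5<\ell&&\text{if }3\nmid\ell,\\
(\la+\rho,\La_2)&=3(|\la|+3)<\ell&&\text{if }3\mid\ell.
\end{align*}
Let $W_\ell$ be the affine Weyl group of this alcove. It acts by $w\cdot\la=w(\la+\rho)-\rho$ and contains the translations by $\ell P$. The fusion ring $K$ of type $G_{2,k}$ is the quotient of $R$ in which $\chi_{w\cdot\la}=\sgn(w)\chi_\la$ for all $w\in W_\ell$, with the $\chi_\la$ for labels $\la$ as its basis. Together with \eqref{eq:brauer}, this is the Kac--Walton rule. For type $G_2$ we put $\ell=\infty$ and $K=R$, and every dominant weight is a label.

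\begin{definition}
A \emph{ribbon category of type $G_2$ or $G_{2,k}$} is a semisimple $\C$-linear ribbon category $\Ca$ whose simple objects $V_\la$ are indexed by the labels, in such a way that its Grothendieck ring is $K$.
\end{definition}

We take all categories to be strict. \emph{Outside Section \ref{sec:small} we assume $13\leq\ell\leq\infty$ and $\ell\neq15,18$.} Then all dominant weights with $|\la|\leq3$ are labels. We often write $\la$ for $V_\la$, and put
\[
V=[1,0],\qquad A=[1,1],\qquad S=[2,0],\qquad T=[2,1].
\]
All objects are self-dual. If $\la+\mu$ is a label, then $V_\la\otimes V_\mu$ decomposes as it does for the group. In particular
\begin{equation}\label{eq:small}
\begin{gathered}
V\otimes V=\one\oplus V\oplus A\oplus S,\qquad A\otimes V=V\oplus S\oplus T,\\
S\otimes V=V\oplus A\oplus S\oplus T\oplus[3,0].
\end{gathered}
\end{equation}
In general $V_\la\otimes V$ is multiplicity free, by \eqref{eq:brauer}. Its summands are the labels $\la+\ve$ with $\ve$ a short root, together with $\la$ itself, which is omitted if $\la_1=\la_2$, or if $3\nmid\ell$ and $2\la_1+\la_2+6=\ell$. It follows that $V_\la$ occurs in $V^{\otimes|\la|}$.

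The \emph{parameter} of $\Ca$ is the eigenvalue of the braiding $c=c_{V,V}$ on $S$.

\subsection{Standard results}\label{sec:standard}
The proofs of (a) and (b) quote only the following facts.

\smallskip
(1) In a semisimple ribbon category every simple object has nonzero dimension \cite[Lemma 2.4.1]{BK}. Hence the pairing $\Tr(gf)$ between $\Hom(X,X')$ and $\Hom(X',X)$ is nondegenerate.

\smallskip
(2) Let $t$ have order $\ell$, where we also allow $t=1$ if $\ell=\infty$. Let $U$ be Lusztig's form of $U_q\mathfrak g_2$, or the enveloping algebra if $t=1$. For a label $\la$, the Weyl module $V_\la$ is simple and tilting. Each $V^{\otimes n}$ is a direct sum of such modules and of negligible tilting modules. The quotient of the tilting category by the negligible morphisms is a ribbon category $\Ca(t)$ with fusion ring $K$. It has parameter $t$, dimensions $D_\la(t)$, and twists
\begin{equation}\label{eq:twist}
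\theta_\la=t^{C(\la)},\qquad C(\la)=\tfrac12(\la,\la+2\rho)=\la_1^2+\la_1\la_2+\la_2^2+5\la_1+4\la_2.
\end{equation}
See \cite{AP}, \cite{Sa}. For $\ell=\infty$ all finite-dimensional type $1$ modules are tilting, and no quotient is needed. Either square root $q$ of $t$ may be used.

\smallskip
(3) Let $L$ be the $2$-dimensional module of Lusztig's form of $U_q\mathfrak{sl}_2$. The Temperley--Lieb algebra $TL_n$, with generators $e_1,\dots,e_{n-1}$, maps onto $\End(L^{\otimes n})$ \cite{DPS}. The algebra $TL_{n+1}$ is spanned by $TL_n$ and $TL_ne_nTL_n$ \cite[Section 4.1]{Jo}.

\section{Getting the braiding from the fusion rules}\label{sec:braiding}

In this section $\Ca$ is a ribbon category of type $G_2$ or $G_{2,k}$ with parameter $t$. The only fusion rules we use are those in \eqref{eq:small}.

\subsection{Webs}
Choose $\cu:\one\to V\otimes V$ and $\ca:V\otimes V\to\one$ satisfying the two zigzag identities, and a nonzero morphism $Y:V\to V\otimes V$. Define scalars $u,v$ by $cY=uY$ and $c\,\cu=v\,\cu$. If $\theta$ is the twist of $V$, the ribbon axiom gives $u^2\theta=1$ and $v^2\theta^2=1$. For $F\in\End(V^{\otimes2})$ write $F_1=F\otimes1$ and $F_2=1\otimes F$. Naturality of the braiding says that
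\begin{equation}\label{eq:natural}
c_1c_2(Y\otimes1)=(1\otimes Y)c.
\end{equation}

\begin{lemma}\label{lem:isotopy}
We have $(Y\otimes1)\cu=(1\otimes Y)\cu$ and $v\theta=1$.
\end{lemma}

\begin{proof}
Each of these two morphisms spans the line $\Hom(\one,V^{\otimes3})$. So $c_1$ and $c_2$ both act on this line by $u$, and $(Y\otimes1)\cu=\kappa(1\otimes Y)\cu$ for a scalar $\kappa$. Composing \eqref{eq:natural} with $\cu$ gives $u^2\kappa=v$, so $\kappa=v\theta=\pm1$.

Let $f\mapsto f^*$ be the duality functor defined by $\cu$ and $\ca$, that is, rotation by $\pi$. Rotating $Y$ by one leg multiplies it by $\kappa$, so $Y^{**}=\kappa^3Y=\kappa Y$. Since $V$ occurs once in $V\otimes V$, the composite $Y^*Y$ is a nonzero scalar. Now $Y^*Y=(Y^*Y)^*=Y^*Y^{**}=\kappa Y^*Y$ gives $\kappa=1$.
\end{proof}

A \emph{web} is a trivalent graph embedded in a rectangle, with loose ends on the bottom and top sides. Circles are allowed. By Lemma \ref{lem:isotopy}, placing $Y$ at each vertex turns a web into a morphism $V^{\otimes m}\to V^{\otimes n}$ which depends only on its isotopy class. As $v\theta=1$, the categorical trace is obtained by closing up with $\cu$ and $\ca$.

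Let $M=(1\otimes\ca)(Y\otimes1):V\otimes V\to V$. We consider the four webs
\[
1=\tikz[baseline=-.5ex,scale=.33,thick]{\draw(-.7,-1)--(-.7,1) (.7,-1)--(.7,1);}\ ,\qquad
E=\tikz[baseline=-.5ex,scale=.33,thick]{\draw(-.7,1) arc(180:360:.7); \draw(-.7,-1) arc(180:0:.7);}\ ,\qquad
I=\tikz[baseline=-.5ex,scale=.33,thick]{\draw(-.7,1)--(0,.4)--(.7,1) (0,.4)--(0,-.4) (-.7,-1)--(0,-.4)--(.7,-1);}\ ,\qquad
H=\tikz[baseline=-.5ex,scale=.33,thick]{\draw(-.7,-1)--(-.7,1) (.7,-1)--(.7,1) (-.7,0)--(.7,0);}\ .
\]
In formulas, $E=\cu\ca$, $I=YM$ and $H=(M\otimes1)(1\otimes Y)=(1\otimes M)(Y\otimes1)$. The values $d$, $b$, $\tau$ of the circle, bigon and triangle are defined by
\[
\ca\cu=d,\qquad MY=b,\qquad HY=\tau Y.
\]
Then $b\neq0$, $H\cu=b\,\cu$ and $I\cu=0$. Rotation by one leg is a linear automorphism of $\End(V^{\otimes2})$. It exchanges $1$ with $E$, $I$ with $H$, and $c$ with $c^{-1}$. It fixes $H^2$, which is a square with four legs.

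\subsection{A basis of $\End(V^{\otimes2})$}
For $X\in\{A,S\}$ let $\iota_X:X\to V\otimes V$ and $\pi_X:V\otimes V\to X$ be the inclusion and projection. Let $c_X$ and $h_X$ be the eigenvalues of $c$ and $H$ on $X$. For $X,Z\in\{A,S\}$ put
\[
w_{ZX}=(\pi_Z\otimes1)(1\otimes Y)\iota_X\ :\ X\to Z\otimes V.
\]

\begin{lemma}\label{lem:basis}
(a) We have $h_A\neq h_S$, and $1,E,I,H$ is a basis of $\End(V^{\otimes2})$.

(b) If $h_Ah_S\neq0$, then $w_{AS}$, $w_{SA}$ and $w_{SS}$ are nonzero.
\end{lemma}

\begin{proof}
By \eqref{eq:small}, the space $\Hom(T,V^{\otimes3})$ is the sum of the lines $\Hom(T,V\otimes A)$ and $\Hom(T,V\otimes S)$, on which $H_2$ acts by $h_A$ and $h_S$. It is also the sum of the lines $\Hom(T,A\otimes V)$ and $\Hom(T,S\otimes V)$. Let $(m_{ZX})$ be the matrix of $H_2$ for this second decomposition. From the definitions,
\begin{equation}\label{eq:entry}
(\pi_Z\otimes1)H_2(\iota_X\otimes1)=(1_Z\otimes M)(w_{ZX}\otimes1).
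\end{equation}
So $w_{ZX}=0$ implies $m_{ZX}=0$. As $A$ does not occur in $A\otimes V$, we get $m_{AA}=0$.

(a) If $h_A=h_S$, the matrix is scalar and hence zero. Then $H$ vanishes on $A$ and $S$, so $H=xE+yI$ for some scalars $x,y$. Rotating gives $I=x1+yH$, and restricting this to $A$ gives $x=0$. But then $b\,\cu=H\cu=yI\cu=0$, a contradiction. So $h_A\neq h_S$. The basis statement follows because $E$ and $I$ span the endomorphisms which vanish on $A\oplus S$.

(b) The determinant of the matrix is $h_Ah_S=-m_{AS}m_{SA}$, so $w_{AS}$ and $w_{SA}$ are nonzero. The only copy of $[3,0]$ in $V^{\otimes3}$ lies in both $S\otimes V$ and $V\otimes S$. Thus \eqref{eq:entry} with $X=Z=S$ acts on it by $h_S$, and $w_{SS}\neq0$.
\end{proof}

\subsection{The relations}

\begin{proposition}\label{prop:relations}
We have $t\neq-1$ and $\theta=t^6$. Put $h=-(t+1+t^{-1})$. After rescaling $Y$, we have $h_S=1$, $h_A=h$ and
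\begin{gather}
c=\frac{t^2\,1+t^{-1}E+I+tH}{1+t},\label{eq:crossing}\\
H^2=-h(1+E)+(1+h)(I+H),\label{eq:square}\\
b=h(t^2+t^{-2}),\qquad \tau=t^2+1+t^{-2},\qquad d=(t^2+t^{-2})(1+h-b)-1.\label{eq:scalars}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basis} and rotation, we can write
\[
c=\alpha1+\beta E+\gamma I+\delta H,\qquad c^{-1}=\beta1+\alpha E+\delta I+\gamma H.
\]
Expanding $c_2$ in \eqref{eq:natural} and applying planar isotopies gives
\begin{equation}\label{eq:master}
c_1^{-1}(1\otimes Y)c=\alpha(Y\otimes1)+\beta(M\otimes\cu)+\gamma(1\otimes Y)H+\delta H_1(1\otimes Y).
\end{equation}
We use this identity in two ways. Composing it with $M\otimes1$ gives
\begin{equation}\label{eq:first}
u^{-1}Hc=\alpha b\,1+\beta I+\gamma H^2+\delta\tau H.
\end{equation}
Composing it with $\pi_Z\otimes1$ and $\iota_X$ gives
\begin{equation}\label{eq:second}
(c_X/c_Z)\,w_{ZX}=(\gamma h_X+\delta h_Z)\,w_{ZX}.
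\end{equation}

Suppose that $h_X=0$ for $X=A$ or $S$. Restricting \eqref{eq:first} to $X$ gives $\alpha=0$, and then $c_X=\alpha+\delta h_X=0$, which is impossible. So $h_Ah_S\neq0$. Rescale $Y$ to make $h_S=1$. By Lemma \ref{lem:basis}(b) and \eqref{eq:second},
\[
\gamma+\delta=1,\qquad \gamma+\delta h_A=t/c_A,\qquad \gamma h_A+\delta=c_A/t.
\]
Hence $t/c_A+c_A/t=1+h_A\neq2$, so $t\neq c_A$. Also $t/c_A-1=\delta(h_A-1)=c_A-t$, which now forces $c_A=-1$. Therefore $t\neq-1$, $h_A=h$, and
\[
\delta=\frac t{1+t},\quad \gamma=\frac1{1+t},\quad \alpha=t-\delta=\frac{t^2}{1+t},\quad \beta=t^{-1}-\gamma=\frac{t^{-1}}{1+t}.
\]
This proves \eqref{eq:crossing}. Being rotation invariant, $H^2$ is a combination of $1+E$ and $I+H$. Its eigenvalues on $A$ and $S$ give the coefficients in \eqref{eq:square}.

Since $Hc=\alpha H+\beta bE+\gamma\tau I+\delta H^2$, equation \eqref{eq:first} can be rewritten as
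\[
(u\gamma-\delta)H^2=-u\alpha b\,1+\beta bE+(\gamma\tau-u\beta)I+(\alpha-u\delta\tau)H.
\]
Compare this with \eqref{eq:square}. The coefficients of $1$ and $E$ must be equal, so $u=-\beta/\alpha=-t^{-3}$ and $\theta=t^6$. The coefficients of $E$ and $I$ then give $b$ and $\tau$. Finally, applying \eqref{eq:square} to $\cu$ gives $b^2=-h(1+d)+(1+h)b$, which determines $d$ because $h\neq0$.
\end{proof}

\subsection{Closed webs}

\begin{lemma}\label{lem:closed}
With $Y$ normalized as above, the value of a closed web depends only on $t$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:relations} expresses a bigon, triangle or square through webs with fewer vertices, with coefficients depending only on $t$. The same can be done for a pentagon. Indeed, expand both crossings on the left side of \eqref{eq:master}. All terms of the resulting identity have at most three vertices, except for the four terms $F_1(1\otimes Y)G$ with $F,G\in\{I,H\}$. The one with $F=G=H$ is the pentagon, and its coefficient is $\gamma\delta\neq0$. Each of the other three contains a triangle or a square.

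Now take a component of a closed web which encloses no other component. If it is a circle, remove it and multiply by $d$. If it has a bridge, the value is $0$, because $\Hom(\one,V)=0$. Otherwise its faces are polygons. If $f_n$ of them have $n$ sides, Euler's formula gives $\sum(6-n)f_n=12$. So at least three faces have at most five sides, and one of them is bounded. Reduce this face, and use induction on the number of vertices and then on the number of circles.
\end{proof}

\section{Dimensions and the order of the parameter}\label{sec:order}

\subsection{Dimensions}
We keep the assumptions of Section \ref{sec:braiding}.

\begin{lemma}\label{lem:dim}
The composite of $R\to K$ with the dimension function of $\Ca$ is given by $e^\omega\mapsto t^{(\omega,\rho)}$. In particular, $D_\la(t)\neq0$ for every label $\la$.
\end{lemma}

\begin{proof}
The closure of $H$ has a bridge, so $\Tr H=0$. The traces of $H$ and $1$ thus give
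\[
b+\tau d+h\dim A+\dim S=0,\qquad 1+d+\dim A+\dim S=d^2.
\]
As $h\neq1$, both $\dim V$ and $\dim A$ are given by rational functions of $t$ which do not depend on $\Ca$ or $\ell$. Taking for $\Ca$ the quantum group categories with $\ell=\infty$, we see that these functions are $D_{\La_1}$ and $D_{\La_2}$. So the two homomorphisms agree on the generators of $R$. The last claim follows from Section \ref{sec:standard}(1).
\end{proof}

\subsection{The order of $t$}

\begin{proposition}\label{prop:order}
If $\ell=\infty$, then $t=1$ or $t$ is not a root of unity. If $\ell<\infty$, then $t$ has order $\ell$.
\end{proposition}

\begin{proof}
Let $J=\{1,3,4,5,6,9\}$. By \eqref{eq:weyl}, we have
\begin{equation}\label{eq:Nrho}
D_{(r-1)\rho}=\prod_{n\in J}\frac{[rn]}{[n]}\qquad(r\geq1),
\end{equation}
and each factor is a Laurent polynomial in $q$. If $t$ has finite order $r>1$, the factor for $n=1$ vanishes. For $\ell=\infty$ this contradicts Lemma \ref{lem:dim}.

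Let $\ell<\infty$. For $\mu\in\ell P$, the image of $\chi_\mu$ in $K$ is $1$. Let $\ve$ run over the short roots. By \eqref{eq:brauer} with $\la=0$, we have $\sum_\ve e^{j\ell\ve}=\sum_\ve\chi_{j\ell\ve}$. Hence $\sum_\ve t^{j\ell(\ve,\rho)}=6$ for all $j\geq1$. Six numbers are determined by their power sums, so each $t^{\ell(\ve,\rho)}$ equals $1$. Taking $\ve=\alpha_1$ gives $t^\ell=1$.

Next put $r=2\ell+1$ in \eqref{eq:Nrho}. The left side is $1$, as $2\ell\rho\in\ell P$. The factor $\sum_{j=-\ell}^{\ell}t^{nj}$ on the right side is $r$ if $t^n=1$, and $1$ otherwise. So $t^n\neq1$ for all $n\in J$. Thus the denominators in \eqref{eq:weyl} are nonzero, and the order $m$ of $t$ is at least $7$.

We can therefore write $m-5=2\la_1+\la_2$ with $\la_1\geq1$ and $\la_2\in\{0,1\}$. Then $(\la+\rho,\La_1)=m$, so $D_\la(t)=0$ and $\la$ is not a label. But $(\la+\rho,\La_2)<2m$, since $\La_2=2\La_1-\alpha_1$. Hence $\ell<2m$. As $m$ divides $\ell$, we conclude that $m=\ell$.
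\end{proof}

\section{Webs span the morphisms of the quantum group}\label{sec:span}

\subsection{Restriction to the top degree}
In this section we work with modules over the algebra $U$ of Section \ref{sec:standard}(2). We give a vector of weight $\la$ the degree $|\la|$. The subalgebra $U'$ of type $\mathfrak{sl}_2$ belonging to $\alpha_1$ preserves degrees, and the lower Borel subalgebra $U^{\leq0}$ does not raise them.

The module $V$ lives in degrees $1,0,-1$. Its part $L$ of degree $1$ is the $2$-dimensional $U'$-module. Its part $N$ of degree $0$ has weights $\alpha_1,0,-\alpha_1$. As $t\neq-1$, the $U'$-module $N$ is simple, and $L\otimes L\cong\one\oplus N$. The part of $V^{\otimes n}$ of degree $n$ is $L^{\otimes n}$.

\begin{lemma}\label{lem:detect}
Let $\mu,\nu$ be labels with $|\mu|=|\nu|$, and let $v_\mu\in V_\mu$ be a highest weight vector. A module map $g:V_\mu\otimes V\to V_\nu$ which vanishes on $v_\mu\otimes N$ is zero.
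\end{lemma}

\begin{proof}
The map $g$ also vanishes on $v_\mu\otimes L$, whose degree exceeds $|\nu|$. So $g(v_\mu\otimes V)$ lies in degree $|\nu|-1$. As $v_\mu$ generates $V_\mu$ over the Hopf algebra $U^{\leq0}$, the space $v_\mu\otimes V$ generates $V_\mu\otimes V$ over it. Hence the image of $g$ lies in degrees below $|\nu|$. It is thus a proper submodule of the simple module $V_\nu$.
\end{proof}

Call a module map between tensor powers of $V$ a \emph{web map} if its image in $\Ca(t)$ is a linear combination of webs. Web maps are closed under linear combinations, composition and tensor products. They include all module maps $V^{\otimes2}\to V$ and, by Lemma \ref{lem:basis}, all module maps $V^{\otimes2}\to V^{\otimes2}$.

\begin{lemma}\label{lem:restrict}
Let $n\geq1$. Every $U'$-map $L^{\otimes n}\to L^{\otimes n}$ or $L^{\otimes n}\otimes N\to L^{\otimes n}$ is the restriction of a web map.
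\end{lemma}

\begin{proof}
The projection of $V\otimes V$ onto $A$ restricts to the projection of $L\otimes L$ onto its trivial summand, which is a nonzero multiple of $e_1$. The first case now follows from Section \ref{sec:standard}(3).

For the second case, identify $N$ with the kernel of the invariant pairing $\ca_L:L\otimes L\to\one$. Extend the given map to $L^{\otimes(n+2)}$ and bend the last leg. This writes it as the restriction of $(1_n\otimes\ca_L)(z\otimes1)$ for some $z\in TL_{n+1}$. If $z\in TL_n$, this restriction is zero. If $z=xe_ny$ with $x,y\in TL_n$, it is
\[
x\,(1_{n-1}\otimes M')\,(y\otimes1_N),\qquad\text{where } M'=(\ca_L\otimes1)|_{L\otimes N}.
\]
By Section \ref{sec:standard}(3) and the first case, it remains to treat $M'$. The case $n=1$ of what we just showed says that $M'$ spans $\Hom_{U'}(L\otimes N,L)$. By Lemma \ref{lem:detect}, a nonzero module map $V\otimes V\to V$ restricts to a nonzero element of this space.
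\end{proof}

\subsection{The spanning theorem}

\begin{theorem}\label{thm:span}
In $\Ca(t)$, every space $\Hom(V^{\otimes i},V^{\otimes j})$ is spanned by webs.
\end{theorem}

\begin{proof}
Since legs can be bent, the claim depends only on $i+j$. We use induction on this number, the cases $i+j\leq1$ being clear. It suffices to show that every module map $f:V^{\otimes n}\otimes X\to V^{\otimes n}$ is a web map, where $n\geq1$ and $X=\one$ or $V$.

By Lemma \ref{lem:restrict}, after subtracting a web map we may assume that $f$ vanishes on $L^{\otimes n}$ if $X=\one$, and on $L^{\otimes n}\otimes N$ if $X=V$. Decompose $V^{\otimes n}$ into indecomposable modules. Let $p$ be the projection onto the sum of the summands $V_\mu$ with $\mu$ a label and $|\mu|=n$. Their highest weight vectors lie in $L^{\otimes n}$. Therefore $pf(p\otimes1_X)=0$. This is clear for $X=\one$, and follows from Lemma \ref{lem:detect} for $X=V$. With $p'=1-p$, we get
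\[
f=p'f+pf(p'\otimes1_X).
\]

Now pass to $\Ca(t)$. There $p'$ projects onto a sum of objects $V_\mu$ with $|\mu|<n$. So it is a sum of composites $gg'$ with $g':V^{\otimes n}\to V^{\otimes r}$, $g:V^{\otimes r}\to V^{\otimes n}$ and $r<n$. Each of $g$, $g'$, $g'f$ and $pf(g\otimes1_X)$ has fewer legs than $f$. By induction these are combinations of webs, and hence so is $f$.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{Main result}
Parts (a) and (b) of the main theorem follow from Proposition \ref{prop:order} and the next theorem.

\begin{theorem}\label{thm:main}
Let $\Ca$ be a ribbon category of type $G_2$, or of type $G_{2,k}$ with $k\geq1$, $k\neq3,6$, and let $t$ be its parameter. Then there is a ribbon equivalence $\Ca\simeq\Ca(t)$ which preserves the labels.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:order}, the category $\Ca(t)$ is defined and has the same fusion rules as $\Ca$. Normalize $Y$ in both categories as in Proposition \ref{prop:relations}. Let $\mathcal W$ be the space of formal linear combinations of webs with $i$ lower and $j$ upper ends, and consider the evaluation maps
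\[
F:\mathcal W\to\Hom_{\Ca}(V^{\otimes i},V^{\otimes j}),\qquad F':\mathcal W\to\Hom_{\Ca(t)}(V^{\otimes i},V^{\otimes j}).
\]
Suppose $F(f)=0$. By Lemma \ref{lem:closed}, we have $\Tr F'(gf)=\Tr F(gf)=0$ for every web $g$ in the opposite direction. Such webs span in $\Ca(t)$ by Theorem \ref{thm:span}, and the trace pairing is nondegenerate. So $F'(f)=0$, and $\ker F\subseteq\ker F'$. But $F'$ is surjective, and the targets of $F$ and $F'$ have the same finite dimension. Hence $F$ is surjective and $\ker F=\ker F'$.

Thus $F(f)\mapsto F'(f)$ is a monoidal isomorphism between the full subcategories on the tensor powers of $V$. It preserves $c$ and $\theta$ by Proposition \ref{prop:relations}, and hence all braidings and twists. Adjoining direct sums and summands gives a ribbon equivalence $\Ca\simeq\Ca(t)$. It preserves $V$, and it preserves $A$ because $H$ distinguishes $A$ from $S$. As $V$ and $A$ generate $K$, it preserves all labels.
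\end{proof}

\subsection{The cases $k=3$ and $k=6$}\label{sec:small}
As in \cite{MW}, part (c) reduces to the known classification in rank one. For $k=3$ the labels are $\one,V$, and $V\otimes V=\one\oplus V$. For $k=6$ the labels are $\one,S,V,A$, and the Kac--Walton rule gives
\[
S\otimes S=\one\oplus S\oplus V,\qquad S\otimes V=S\oplus V\oplus A,\qquad S\otimes A=V\oplus A.
\]
These are the rules of $SO(3)_{m-2}$ for $m=5$ and $m=9$. As $m$ is odd, $\Ca\boxtimes\mathrm{Vec}_{\Z/2}$ has the fusion rules of $SU(2)_{m-2}$. By \cite{FK} (see also \cite{KW}, \cite{EM}), a fusion category with these rules is the semisimple Temperley--Lieb category with loop value $\zeta+\zeta^{-1}$, where $\xi=\zeta^2$ has order $m$. So $\Ca$ is the even part of such a category.

This even part is a ribbon category, and as a monoidal category it depends only on $\{\xi,\xi^{-1}\}$. Conversely it determines this pair, because the circle labeled by its spin one object has the value $\xi+1+\xi^{-1}$. This proves (c).

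\subsection{Equivalences}\label{sec:equiv}
Reversing the braiding and twist of $\Ca(t)$ inverts its parameter. So $\Ca(t)$ and $\Ca(t^{-1})$ are monoidally equivalent, by Theorem \ref{thm:main}.

Now consider any monoidal equivalence $\Ca(t')\to\Ca(t)$, and write it as $V_\la\mapsto V_{\phi\la}$ on simple objects. It provides the ribbon category $\Ca(t)$ with a second labeling. Let $s$ be the parameter for this labeling. Up to a scalar, $H=(M\otimes1)(1\otimes Y)$ depends only on the monoidal structure and the labeling. Comparing the ratios $h_A/h_S$ therefore gives $t'=s^{\pm1}$. By Theorem \ref{thm:main} and \eqref{eq:twist},
\begin{equation}\label{eq:relabel}
s^{C(\la)}=t^{C(\phi\la)}\qquad\text{for all }\la.
\end{equation}
The values of $C$ that we need are
\[
\begin{array}{c|ccccccccc}
\la&V&A&S&T&[3,0]&[2,2]&[4,0]&[4,1]&[3,3]\\\hline
C(\la)&6&12&14&21&24&30&36&45&54
\end{array}
\]
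As $\gcd(6,14,21)=1$, each of $s$ and $t$ generates the same group as the twists do. So the two categories have the same $\ell$, and $\phi$ is an automorphism of $K$ which permutes the labels. Conversely, each such automorphism defines a second labeling, and hence an equivalence $\Ca(t)\simeq\Ca(s)$. It remains to find the possible values of $s$.

\begin{lemma}\label{lem:possible}
If $\ell\neq16,21$, then $s=t^{\pm1}$. If $\ell=16$, then $s=\pm t$.
\end{lemma}

\begin{proof}
For $\ell\neq21$ we have
\begin{align*}
A\otimes A&=\one\oplus A\oplus S\oplus[3,0]\oplus[2,2],\\
S\otimes S&=\one\oplus V\oplus A\oplus2S\oplus2T\oplus[3,0]\oplus[2,2]\oplus[3,1]\oplus[4,0],
\end{align*}
where $[4,0]$ is omitted for $\ell=13$. If $\phi$ fixes $A$, then $s^{12}=t^{12}$. If $\phi$ fixes $S$, it also fixes $T$, the only other repeated summand of $S\otimes S$, and then $s^7=t^7$. So $s=t$ if $\phi$ fixes both $A$ and $S$. We assume from now on that it does not.

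Put $X=\phi V=V_\la$. The squares of $V,A,S$ have different lengths, so $\phi$ cannot send one of these objects to another. If $\phi$ fixes exactly $f$ of them, the length of $V\otimes X$ is therefore
\[
\dim\End(V\otimes X)=\dim\Hom(V\otimes V,X\otimes X)=1+f.
\]
If $X=V$, this gives $f=3$, which we have excluded. So $X\neq V$ and $f\leq1$. On the other hand, $V\otimes X$ contains
\[
\begin{array}{ll}
{[\la_1-1,0]}\oplus[\la_1-1,1]&\text{if }\la_2=0,\\
{[\la_1-1,\la_2]}\oplus[\la_1,\la_2-1]&\text{if }0<\la_2<\la_1,\\
{[\la_1,\la_2-1]}\oplus[\la_1+1,\la_2-1]&\text{if }\la_2=\la_1.
\end{array}
\]
Hence $f=1$ and there is no further summand. In particular, \emph{$\la+\La_1$ is not a label}, and $\ell<\infty$.

Suppose that $\phi$ fixes $S$. Then $X$ occurs in $S\otimes S$, so $|\la|\leq4$. As $\la+\La_1$ is not a label, $\ell$ is $13$, $14$ or $24$. For $\ell=13$ and $24$, the equation $s^7=t^7$ gives $s=t$. For $\ell=14$, the weight $\la$ must be $[3,1]$ or $[4,0]$, and the former is excluded because $V\otimes[3,1]$ has length $6$. So $s^6=t^{36}$, and $s=t^{7-36}=t^{-1}$.

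Suppose that $\phi$ fixes $A$. Then $\phi S$ occurs in $A\otimes A$, so it is $[3,0]$ or $[2,2]$. In the first case $s^{14}=t^{24}=s^{24}$, contradicting $\ell>10$. In the second case $s^{14}=t^{30}$, so $s^{28}=t^{60}=s^{60}$ and $\ell$ is $16$ or $32$. As $V$ occurs in $A\otimes S$, the object $X$ occurs in $A\otimes[2,2]$. For $\ell=32$ this gives $|\la|\leq6$, and $\la+\La_1$ would be a label. So $\ell=16$. Then $s^{14}=t^{14}$ and $s^{12}=t^{12}$, whence $s=\pm t$.
\end{proof}

\begin{lemma}\label{lem:16}
Let $\ell=16$. The permutation $\phi$ which exchanges
\[
[1,0]\leftrightarrow[3,3],\qquad[2,0]\leftrightarrow[2,2],\qquad[2,1]\leftrightarrow[4,1]
\]
and fixes the other labels is an automorphism of $K$. The ribbon categories $\Ca(t)$ and $\Ca(-t)$ are equivalent.
\end{lemma}

\begin{proof}
Write $x_{ab}$ for the class of $[a,b]$ in $K$. The Kac--Walton rule gives
\begin{align*}
Ax_{10}&=x_{10}+x_{20}+x_{21},&Ax_{33}&=x_{33}+x_{22}+x_{41},\\
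Ax_{20}&=x_{10}+x_{20}+x_{21}+y,&Ax_{22}&=x_{33}+x_{22}+x_{41}+y,\\
Ax_{21}&=x_{10}+x_{20}+2x_{21}+z,&Ax_{41}&=x_{33}+x_{22}+2x_{41}+z,
\end{align*}
where $y=x_{11}+x_{30}+x_{31}$ and $z=x_{30}+x_{31}+x_{32}+x_{40}$. It also gives
\begin{align*}
Vx_{33}&=x_{32}+x_{42},&Vx_{22}&=x_{21}+x_{31}+x_{32},\\
Vx_{42}&=x_{32}+x_{33}+x_{41},&Vx_{32}&=x_{22}+x_{31}+x_{32}+x_{33}+x_{41}+x_{42}.
\end{align*}

Regard the labels as an orthonormal basis of $K\otimes\mathbb Q$. The operators $N_V$ and $N_A$ of multiplication by $V$ and $A$ are symmetric, and so is $\phi$. The $(-1)$-eigenspace $K^-$ of $\phi$ has the basis
\[
u_1=x_{33}-x_{10},\qquad u_2=x_{22}-x_{20},\qquad u_3=x_{41}-x_{21}.
\]
A symmetric operator which preserves $K^-$ commutes with $\phi$. We have $Au_1=Au_2=u_1+u_2+u_3$ and $Au_3=u_1+u_2+2u_3$. So $N_A$ commutes with $\phi$, and $u_1$ generates $K^-$ under $N_A$. The symmetric operator $B=N_V\phi N_V$ commutes with $N_A$, and
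\[
Bu_1=V(x_{32}+x_{42}-x_{00}-x_{33}-x_{11}-x_{22})=2u_1+u_2+2u_3.
\]
Hence $B$ preserves $K^-$ and commutes with $\phi$. Equivalently, $\phi N_V\phi$ commutes with $N_V$. It also commutes with $N_A$, and thus with all multiplication operators. So it is multiplication by its value at $1$, which is $x_{33}$. We have shown that $\phi(Vx)=\phi(V)\phi(x)$ and $\phi(Ax)=\phi(A)\phi(x)$ for all $x$. Therefore $\phi$ is an automorphism.

By Lemma \ref{lem:possible}, the corresponding parameter is $s=\pm t$. Equation \eqref{eq:relabel} for $\la=T$ gives $s^{21}=t^{45}=-t^{21}$. So $s=-t$, and Theorem \ref{thm:main} gives the equivalence.
\end{proof}

\begin{theorem}\label{thm:equiv}
Part (d) of the main theorem holds.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:possible} and \ref{lem:16}, only $\ell=21$ remains. Here $K$ is the fusion ring of affine $G_2$ at level $3$, which has six labels. By \cite[Theorem 3.G2]{Ga}, its automorphisms are the powers of the cycle $V\mapsto A\mapsto[3,0]\mapsto V$, which fixes $\one,S,T$. So \eqref{eq:relabel} gives $s^7=t^7$ and $s^6=t^6$, $t^{12}$ or $t^{24}$. The three values of $s$ are thus $t$, $t^{-5}$ and $t^4$.
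\end{proof}

\subsection{Discussion}\label{sec:discussion}
1. The proof in \cite{MW} obtains the eigenvalues of $c$ from the classification of simple modules of the cubic Hecke algebra on four strands, which is the subject of a companion paper. It excludes roots of unity of small order in several separate steps. It proves that braids generate $\End(V^{\otimes n})$ by studying path representations and affine braid matrices throughout the alcove, and it then proves uniqueness of the representations of $B_4$. The symmetric case is handled by Deligne's theorem. None of these steps is needed here. Their place is taken by Propositions \ref{prop:relations} and \ref{prop:order}, Theorem \ref{thm:span}, and the dimension count in Theorem \ref{thm:main}.

2. The statement of Theorem \ref{thm:span} is not new. It goes back to \cite{Sc} for $t=1$ and to \cite{Ku2} for generic $t$. At roots of unity it answers a question of \cite{Mo} and follows from \cite{MW}. A stronger result for tilting modules is indicated in \cite{BW}, and is stated in \cite[Section 3]{SS} as a theorem of Ostrik and Snyder. We have used none of these results. Nor have we used the recognition theorems of \cite{Ku1}, \cite{MPS} and \cite{SS}. Their hypotheses of generation or of linear independence are not supplied by the fusion rules without an argument.

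3. The proof of (d) in \cite{MW} applies Gannon's list of automorphisms to all $k$. That list concerns affine algebras at integer level, which is the case $3\mid k$. This is why it does not contain the automorphism of Lemma \ref{lem:16}.

\end{document}
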